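\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On periodic fronts of gasless combustion: a sharp existence criterion, velocity of propagation and nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one dimensional gasless combustion with ignition temperature kinetics and periodically distributed solid fuel. Matson, Kagan, Brauner, Sivashinsky and Gordon formally constructed periodic fronts for slowly varying fuel whose \emph{minimal} concentration exceeds the ignition temperature. We prove that, for any period and any bounded fuel profile, a periodic front exists if and only if the \emph{mean} concentration exceeds the ignition temperature. In slowly varying media below their stability threshold, we justify their formula for the velocity, find its next term and prove nonlinear stability. For analytic profiles, stable fronts are shown to persist strictly beyond that threshold. Finally, when the fuel contains lean layers, the mean speed of every periodic front is shown to be of the order of the inverse period.
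\end{abstract}

\section{Introduction}

In gasless combustion a reaction wave converts a solid mixture directly into a solid product. Heat diffuses but the reactant does not, so any inhomogeneity of the sample survives until the wave reaches it. Even in a homogeneous sample the wave may pulsate \cite{MS}. For ignition temperature kinetics this instability was analyzed in \cite{BGKS,BLZ}. In the gasless limit it sets in when the ignition temperature is $6/7$ of the burned temperature. Nonlinear stability of gasless fronts in homogeneous samples was studied in \cite{GLSS}.

For scalar equations in periodic media there is a general theory of pulsating fronts \cite{BH}. It uses the comparison principle, which the gasless system lacks. Periodic fronts have also been constructed for a sharp interface model of a striated solid \cite{BFNS}, for flames in sprays \cite{CDRR}, and for the Stefan problem arising from solid combustion at infinite activation energy \cite{MW}. Frequency locking was observed numerically in \cite{FR}, and arrays of point sources were treated in \cite{GLS,BV}.

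The closest work is that of Matson, Kagan, Brauner, Sivashinsky and Gordon \cite{M}. They take a concentration $\Psi(\eps x)$, $\eps\ll1$, whose minimum $\Sigma_{min}$ exceeds the ignition temperature $\Theta_i$. By freezing the concentration they formally obtain the leading term of the velocity. They conclude from the frozen problem and from simulations that the front is stable when $\Lambda=\Theta_i/\Sigma_{min}$ is below approximately $6/7$, is unstable above this value, and does not exist when $\Lambda>1$. Above the threshold they also observe cycles of extinction and reignition.

In this paper we prove the following results for the same model.
\begin{itemize}
\item A periodic front exists if and only if the mean concentration exceeds $\Theta_i$ (Theorem \ref{t:ex}). The period is arbitrary, and the fuel may be discontinuous or have inert gaps. For the cosine profile of \cite{M}, the range $\lambda<1$ of their amplitude parameter is replaced by the exact range $\lambda<2$.
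\item For $\Lambda<6/7$ and small $\eps$ there is a front whose velocity obeys an explicit two term formula with error $O(\eps^2)$ (Theorem \ref{t:vel}). This front is nonlinearly stable (Theorem \ref{t:stab}).
\item For nonconstant analytic $\Psi$, both statements hold up to some $\Lambda_\Psi>6/7$. Thus the frozen problem does not give the threshold for the periodic front, even as $\eps\to0$.
\item For $\Lambda>1$ every periodic front has mean speed of exact order $\eps$ (Theorem \ref{t:slow}).
\end{itemize}

Section \ref{s:form} states the problem and Section \ref{s:ex} settles existence. Sections \ref{s:vel} and \ref{s:stab} treat velocity and stability in slowly varying media. Section \ref{s:slow} deals with lean layers.

\section{Formulation}\label{s:form}

The temperature $\Theta$ and the fuel concentration $\Phi$ satisfy
\begin{equation}\label{model}
\Theta_t=\Theta_{xx}+W,\qquad \Phi_t=-W,\qquad W=A\Phi\,\mathbf 1_{\{\Theta\ge\Theta_i\}},
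\end{equation}
where $A,\Theta_i>0$. The equations hold almost everywhere, $\Theta\in W^{2,1}_{p,loc}$ for all $p<\infty$, and $\Phi$ is Lipschitz in $t$. In particular $\Theta$ and $\Theta_x$ are continuous. The fresh fuel has a measurable $L$-periodic concentration $\psi$, with $0\le\psi\le M$ and mean $\bar\psi$. The ignition interface is
\[
q(t)=\sup\{x:\Theta(x,t)\ge\Theta_i\}.
\]

Given $c>0$, put $P=L/c$ and $\xi=x-ct$. We call a function of $(x,t)$ \emph{periodic} if it is invariant under $(x,t)\mapsto(x+L,t+P)$. A \emph{periodic front} with mean speed $c$ is a bounded periodic solution of \eqref{model} on $\R^2$ such that
\begin{gather}
\Theta\to0,\quad \Phi-\psi\to0\quad\text{uniformly as }\xi\to+\infty,\label{ahead}\\
\sup_t|q(t)-ct|<\infty.\label{bdd}
\end{gather}
The burned state is not prescribed, and the interface is allowed to retreat.

By a slowly varying medium we mean $\psi(x)=\Psi(\eps x)$ with $\Psi$ continuous and $2\pi$-periodic. We then write
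\[
\Sigma_{min}=\min\Psi,\qquad \Lambda=\frac{\Theta_i}{\Sigma_{min}},\qquad
V(\Sigma)=\sqrt{\frac{A(\Sigma-\Theta_i)}{\Theta_i}}.
\]
Here $V(\Sigma)$ is the speed of the front in fuel of constant concentration $\Sigma$. The normalization and the main example of \cite{M} are
\begin{equation}\label{cos}
A=\frac{\Theta_i}{1-\Theta_i},\qquad \Psi(X)=1-a(1-\cos X),\qquad 0<a<\tfrac12,\qquad \lambda=\frac{2a}{1-\Theta_i}.
\end{equation}

Let $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$, and $G=0$ for $t\le0$. We write $G*W$ for convolution over $\R^2$. We will use the classical formula
\begin{equation}\label{lap}
\int_0^\infty e^{-r\tau}G(\zeta+c\tau,\tau)\,d\tau=\frac1{\sqrt{c^2+4r}}\exp\Big(-\frac{c\zeta+|\zeta|\sqrt{c^2+4r}}2\Big),\qquad r\ge0 .
\end{equation}
For $r=0$ the right side is $E(\zeta)/c$, where $E(\zeta)=\min(1,e^{-c\zeta})$. Consequently
\begin{equation}\label{half}
G*\mathbf 1_{\{\xi<0\}}=\begin{cases}c^{-2}e^{-c\xi},&\xi\ge0,\\ c^{-2}+|\xi|/c,&\xi\le0.\end{cases}
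\end{equation}

\section{Periodic traveling fronts}\label{s:ex}

In this section no slow variation is assumed.

\begin{theorem}\label{t:ex}
A periodic front exists if and only if $\bar\psi>\Theta_i$. For every periodic front, $\{\Theta\ge\Theta_i\}=\{x\le q(t)\}$, $(\Theta,\Phi)\to(\bar\psi,0)$ as $\xi\to-\infty$, and
\begin{equation}\label{speed}
\frac A{A+c^2}\le\frac{\Theta_i}{\bar\psi}+\sqrt{\frac{cL}\pi},\qquad c^2\le\frac{AM}{\Theta_i}.
\end{equation}
\end{theorem}

For \eqref{cos} the criterion reads $1-a>\Theta_i$, that is, $\lambda<2$. The main point of the proof is the first inequality in \eqref{speed}, which keeps $c$ away from zero. It comes from a pointwise comparison of the temperature with its time average, valid for any periodic heat release.

\begin{lemma}\label{l:avg}
Let $W\ge0$ be bounded, periodic and zero for large $\xi$, and let $m=\frac1L\int_0^L\!\int_\R W\,dt\,dx<\infty$. Then $\Theta=G*W$ is the only bounded solution of $\Theta_t-\Theta_{xx}=W$ on $\R^2$ that vanishes as $\xi\to+\infty$. Its time average at fixed $\xi$ is the nonincreasing function
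\begin{equation}\label{avg}
\bar\Theta(\xi)=\frac1L\int_0^L\!\!\int_\R E(\xi-y+cs)\,W(y,s)\,ds\,dy,
\end{equation}
and for every $\tau_0>0$
\begin{equation}\label{osc}
-m\sqrt{\frac{cL}\pi}\le\Theta(x,t)-\bar\Theta(\xi)\le\tau_0\|W\|_\infty+\frac{mL}{\sqrt{4\pi\tau_0}}.
\end{equation}
Moreover, $\Theta\to m$ uniformly as $\xi\to-\infty$. If $\Theta\ge\theta$ on a continuous curve $x=r(t)$ with $r(t+P)=r(t)+L$, then $\Theta\ge\theta$ for $x\le r(t)$.
\end{lemma}

\begin{proof}
Put $g_\zeta(\tau)=G(\zeta+c\tau,\tau)$. Splitting the $y$ axis into periods gives
\[
\Theta(x,t)=\frac1L\int_0^L\!\!\int_\R\Big[cP\sum_{n\in\mathbb Z}g_\zeta(t-s+nP)\Big]W(y,s)\,ds\,dy,\qquad \zeta=\xi-y+cs .
\]
With \eqref{lap} this yields \eqref{avg}. For $\zeta\neq0$ the function $g_\zeta$ first increases and then decreases, since $(\log g_\zeta)'=(\zeta^2-2\tau-c^2\tau^2)/4\tau^2$. For any such function $g\ge0$, comparing sums with integrals on both sides of the maximum gives
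\begin{equation}\label{riem}
-\sup_{|I|=P}\int_Ig\ \le\ P\sum_ng(\tau+nP)-\int_\R g\ \le\ P\sup g,
\end{equation}
where $I$ denotes an interval. Since $\int_Ig_\zeta\le\int_0^P(4\pi\tau)^{-1/2}d\tau=\sqrt{P/\pi}$, the lower bound in \eqref{osc} follows. For the upper bound, time lags shorter than $\tau_0$ contribute at most $\tau_0\|W\|_\infty$ to $G*W$. To the rest we apply \eqref{riem} with $g=g_\zeta\mathbf 1_{\{\tau\ge\tau_0\}}$.

Thus $\Theta$ is bounded, and it vanishes as $\xi\to+\infty$ by \eqref{half}. Uniqueness is Liouville's theorem for the heat equation.

If $W$ is supported in a strip $|\xi|\le R$, then $\Theta\to m$ by \eqref{riem}, because $\sup g_\zeta\to0$ as $\zeta\to-\infty$. In general the part of $W$ in $\{\xi<-R\}$ has mass tending to zero as $R\to\infty$. By \eqref{osc} its contribution is then uniformly small.

Finally, for $\delta>0$ the periodic supersolution $\Theta+\delta e^{-c\xi}$ tends to $+\infty$ as $\xi\to-\infty$. By the strong minimum principle its minimum over $\{x\le r(t)\}$ is attained on the curve. Let $\delta\to0$.
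\end{proof}

We now consider reaction rates with a general switch $\chi$:
\begin{equation}\label{switch}
W=A\chi\Phi,\qquad \Phi=\psi\exp\Big(-A\int_{-\infty}^t\chi\,ds\Big),\qquad \Theta=G*W.
\end{equation}
Here $0\le\chi\le1$ is periodic and vanishes for large $\xi$. Lemma \ref{l:avg} applies, with $m\le\bar\psi$.

\begin{lemma}\label{l:speed}
Assume \eqref{switch} and $\bar\psi>0$.

(a) If $\chi=1$ for $\xi<\xi_0$, then $m=\bar\psi$ and $\bar\Theta(\xi_0)\ge\bar\psi A/(A+c^2)$.

(b) If $m=\bar\psi$ and $\chi=1$ on $\{\Theta>\Theta_i\}$, then the first inequality in \eqref{speed} holds.
\end{lemma}

\begin{proof}
(a) The point $y$ burns without interruption after the time $s_0=(y-\xi_0)/c$. Hence $m=\bar\psi$, and the inner integral in \eqref{avg} at $\xi_0$ equals
\[
\psi(y)-\Phi(y,s_0)+\Phi(y,s_0)\frac A{A+c^2}\ \ge\ \psi(y)\frac A{A+c^2}.
\]

(b) Let $\theta_0=\Theta_i+\bar\psi\sqrt{cL/\pi}$. There is nothing to prove if $\theta_0\ge\bar\psi$. Otherwise take $\theta\in(\theta_0,\bar\psi)$ and $\xi_0$ with $\bar\Theta(\xi_0)=\theta$. By \eqref{osc}, $\Theta>\Theta_i$ for $\xi\le\xi_0$. So (a) gives $\theta\ge\bar\psi A/(A+c^2)$. Let $\theta\downarrow\theta_0$.
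\end{proof}

The next lemma describes the shape of a front. We use Angenent's theorem \cite{An}. Let $v$ solve $v_t=v_{\xi\xi}+cv_\xi+pv$, with $p$ bounded, on a finite interval at whose ends it never vanishes. Then the number of zeros of $v(\cdot,t)$ is finite and nonincreasing, and it drops whenever there is a multiple zero.

\begin{lemma}\label{l:shape}
Assume \eqref{switch} with $\mathbf 1_{\{\Theta>\Theta_i\}}\le\chi\le\mathbf 1_{\{\Theta\ge\Theta_i\}}$ and $\Theta\not\equiv0$. Then $\{\Theta\ge\Theta_i\}=\{x\le q(t)\}$, and $(\Theta,\Phi)\to(\bar\psi,0)$ as $\xi\to-\infty$. Condition \eqref{bdd} holds if and only if $\bar\psi>\Theta_i$. In that case $\{\Theta=\Theta_i\}$ has measure zero.
\end{lemma}

\begin{proof}
On a level set of $\Theta$ we have $\Theta_t=\Theta_{xx}=0$ almost everywhere. Hence $W=0$ almost everywhere on $\{\Theta\le\Theta_i\}$. As $W\not\equiv0$, it follows that $\Theta>\Theta_i$ somewhere.

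Fix $\theta\in(0,\Theta_i)$ with $\theta\ne m$. In the moving frame, $v=\Theta-\theta$ solves the equation above with the bounded coefficient $p=W/v$, and $v\neq0$ for large $|\xi|$. The number of zeros is periodic in time, hence constant, so all zeros are simple. The rightmost zero therefore traces a continuous curve. By Lemma \ref{l:avg}, $v\ge0$ to the left of this curve. Letting $\theta\uparrow\Theta_i$, we obtain $\{\Theta\ge\Theta_i\}=\{x\le q(t)\}$, where $q(t)=-\infty$ is allowed for the moment.

If $\Theta(x_0,t_0)>\Theta_i$, then $\Theta(x_0,\cdot)>\Theta_i$ on an open interval $I\ni t_0$. By the strong minimum principle,
\begin{equation}\label{hot}
\Theta>\Theta_i\quad\text{on }(-\infty,x_0]\times I .
\end{equation}
So a point $x$ burns during $I+nP$ whenever $x\le x_0+nL$. Hence $\Phi\to0$ as $\xi\to-\infty$, and $m=\bar\psi$.

If $\bar\psi>\Theta_i$, the limits of $\Theta$ give \eqref{bdd}. Conversely, \eqref{bdd} gives $\bar\Theta(\xi_0)\ge\Theta_i$ for some $\xi_0$. Since $\Phi>0$ wherever $\psi>0$, \eqref{hot} shows that $W$ has positive mass in $\{\xi<\xi_0\}$. Then \eqref{avg} gives $\bar\Theta(\xi_0)<\bar\psi$, so $\bar\psi>\Theta_i$.

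Let $\bar\psi>\Theta_i$. By \eqref{hot}, the set where $\Theta(\cdot,t)=\Theta_i$ is an interval $[q_-(t),q(t)]$, with $\Theta>\Theta_i$ to its left. Suppose that it has positive length at a time $t_1$. Choose a rational $r$ in the interior of its left half. The set where $\Theta(\cdot,t_1)>\Theta_i$ is strictly closer to $r$ than the set where $\Theta(\cdot,t_1)<\Theta_i$. Thus, for small $\tau>0$,
\[
\Theta(r,t_1+\tau)-\Theta_i\ge\int_\R G(r-y,\tau)\,(\Theta(y,t_1)-\Theta_i)\,dy>0 .
\]
So $t_1$ is a zero of $\Theta(r,\cdot)-\Theta_i$ that is isolated from the right. There are only countably many such pairs $(r,t_1)$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Necessity and bounds.} By \eqref{ahead} and Lemma \ref{l:avg}, every front has the form \eqref{switch} with $\chi=\mathbf 1_{\{\Theta\ge\Theta_i\}}$. Lemmas \ref{l:shape} and \ref{l:speed} give $\bar\psi>\Theta_i$ and all the stated properties except the upper bound on $c$. For that bound, let $\xi_1=\sup_t(q(t)-ct)$. Then $W\le AM\mathbf 1_{\{\xi\le\xi_1\}}$, and \eqref{half} gives $\Theta_i\le AM/c^2$.

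\emph{An approximate problem.} Let $\bar\psi>\Theta_i$. As in \cite{BNS}, we treat the speed as an unknown fixed by a normalization at the ignition temperature. For $n\in\mathbb N$, let $h_n:\R\to[0,1]$ be continuous, equal to $0$ below $\Theta_i-1/n$ and to $1$ above $\Theta_i$. Put $c_+=2\sqrt{AM/\Theta_i}$. Choose $c_-\in(0,c_+)$, depending on $n$, so small that
\begin{equation}\label{cminus}
\bar\psi\Big(\frac{Ae^{-nc_-}}{A+c_-^2}-\sqrt{\frac{c_-L}\pi}\Big)>\Theta_i .
\end{equation}
Given $c\in[c_-,c_+]$ and $U\in C([-n,0]\times\R/L\mathbb Z)$, set
\[
\chi=1\ \ (\xi<-n),\qquad \chi=h_n(U(\xi,ct))\ \ (-n\le\xi\le0),\qquad \chi=0\ \ (\xi>0).
\]
Define $\Theta$ by \eqref{switch}, and write $\Theta=\widehat U(\xi,ct)$ on the strip $-n\le\xi\le0$. Let $\hat c$ be the point of $[c_-,c_+]$ nearest to $c+\max\widehat U(0,\cdot)-\Theta_i$.

By \eqref{osc}, $\Theta$ is bounded independently of $U$, $c$ and $n$. Interior parabolic estimates show that the map $(U,c)\mapsto(\widehat U,\hat c)$ has relatively compact range. In the variables $(\xi,ct)$ the rate $W$ is bounded and depends continuously on $(U,c)$ at each point. Compactness and the uniqueness in Lemma \ref{l:avg} then show that the map is continuous. Schauder's theorem gives a fixed point.

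If $c=c_+$, then $\widehat U(0,\cdot)\le AM/c^2<\Theta_i$, so $\hat c<c$. If $c=c_-$, we use $\bar\Theta(0)\ge e^{-cn}\bar\Theta(-n)$, which follows from \eqref{avg}. With Lemma \ref{l:speed}(a), \eqref{osc} and \eqref{cminus}, it gives $\widehat U(0,\cdot)>\Theta_i$, so $\hat c>c$. Hence the speed $c_n$ of the fixed point is interior, and its temperature satisfies
\begin{equation}\label{norm}
\max_t\Theta_n(c_nt,t)=\Theta_i,\qquad \Theta_n\le\Theta_ie^{-c_n\xi}\quad(\xi\ge0).
\end{equation}
The second property follows from the first by the maximum principle. In particular $\chi=1$ on $\{\Theta_n>\Theta_i\}$. Since $\Theta_i/\bar\psi<1$, Lemma \ref{l:speed}(b) bounds $c_n$ from below independently of $n$.

\emph{The limit.} Along a subsequence, $c_n\to c>0$, $\Theta_n\to\Theta$ locally uniformly, and $(\Phi_n,W_n)\to(\Phi,W)$ weakly-$*$ in $L^\infty$. Periodicity, \eqref{norm}, and the relations
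\[
\Theta_t-\Theta_{xx}=W=-\Phi_t,\qquad 0\le W\le A\Phi,\qquad \Phi=\psi\ \text{ for }\xi>0
\]
pass to the limit. By locally uniform convergence, $W=A\Phi$ on $\{\Theta>\Theta_i\}$ and $W=0$ on $\{\Theta<\Theta_i\}$. Thus Lemma \ref{l:shape} applies. It gives \eqref{bdd}, and it gives \eqref{model} because $\{\Theta=\Theta_i\}$ is a null set.
\end{proof}

\section{Velocity of fronts in slowly varying media}\label{s:vel}

In this section and the next, $\psi(x)=\Psi(\eps x)$ with $\Psi\in C^2$ positive, and one of the following holds:
\begin{itemize}
\item[(H1)] $\Lambda<6/7$;
\item[(H2)] $\Psi$ is real analytic and nonconstant, and $6/7\le\Lambda<\Lambda_\Psi$.
\end{itemize}
The number $\Lambda_\Psi>6/7$ is constructed below. It depends only on $\Psi$, because the scaling $(x,t)\mapsto(\sqrt A\,x,At)$ removes $A$ and merely rescales $\eps$.

\begin{theorem}\label{t:vel}
Assume (H1) or (H2). For all small $\eps$ there is a periodic front with $q\in C^1$ such that, uniformly in $t$,
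\begin{equation}\label{law}
\dot q(t)=V(\Psi)+\eps\,\frac{(3\Theta_i-2\Psi)\,\Psi'}{4(\Psi-\Theta_i)^2}+O(\eps^2),
\end{equation}
where $\Psi$ and $\Psi'$ are evaluated at $\eps q(t)$. Its mean speed satisfies
\begin{equation}\label{mean}
\frac1c=\frac1{2\pi}\int_0^{2\pi}\frac{dX}{V(\Psi(X))}+O(\eps^2).
\end{equation}
\end{theorem}

The first term of \eqref{law} is the formula of \cite{M}. The second shows that, at equal concentration, the velocity differs on rising and falling parts of the profile. The difference changes sign at $\Psi=3\Theta_i/2$.

\medskip\noindent\textbf{An equation for the ignition time.}
As is done for point sources \cite{GLS,BV}, we take as unknown the time $T(x)$ at which the point $x$ ignites. Let $u=T'$. A unit amount of fuel ignited at the origin at time zero produces the temperature
\[
K(z,s)=A\int_0^se^{-A(s-r)}G(z,r)\,dr,\qquad K_s=A(G-K),
\]
with $K=0$ for $s\le0$. Put $k(z,p)=K(z,zp)$ and $\langle u\rangle_z(x)=\frac1z\int_{x-z}^xu$. The condition $\Theta(x,T(x))=\Theta_i$ becomes
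\begin{equation}\label{F}
F(u)(x):=\int_0^\infty\psi(x-z)\,k(z,\langle u\rangle_z(x))\,dz=\Theta_i .
\end{equation}

Conversely, let $u>0$ be a continuous $L$-periodic solution of \eqref{F}. Set $T(x)=\int_0^xu$, $P=T(L)$, and $\chi=\mathbf 1_{\{t\ge T(x)\}}$ in \eqref{switch}. Then $\Theta=\Theta_i$ on the curve $t=T(x)$. Behind it $\Theta\ge\Theta_i$ by Lemma \ref{l:avg}, and ahead of it $\Theta\le\Theta_i$ by the maximum principle. Both inequalities are strict by the strong maximum principle. So we have a periodic front, with $q=T^{-1}$ and $\dot q=1/u(q)$.

The formula
\[
k(z,p)=A\sqrt{\frac{zp}{4\pi}}\int_0^1\exp\Big(-z\Big[Ap(1-r)+\frac1{4pr}\Big]\Big)\frac{dr}{\sqrt r}
\]
shows that $k$ is holomorphic in $\operatorname{Re}p>0$. By Cauchy's estimates, for $p$ in a compact subset of this half plane there is $\gamma>0$ such that
\begin{equation}\label{kb}
|\partial_p^jk(z,p)|\le C_j\sqrt z\,e^{-\gamma z},\qquad j\ge0 .
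\end{equation}
Let $U_0=1/V(\Psi)$. Fix a compact interval $J\subset(0,\infty)$ containing the range of $U_0$ in its interior, and consider $u$ with values in $J$. We may take $\gamma\le\min(1,\frac14\min V(\Psi))$.

Since $F(u)$ is bounded, \eqref{F} is equivalent to $N(u)=\Theta_i$, where $N=(1+\partial_x)F$. Explicitly,
\begin{equation}\label{N}
N(u)(x)=\int_0^\infty\Big[(\psi+\psi')(x-z)\,k(z,\langle u\rangle_z)+\psi(x-z)\,k_p(z,\langle u\rangle_z)\frac{u(x)-u(x-z)}z\Big]dz .
\end{equation}
For a $2\pi$-periodic $\alpha\in C^1$ with $|\alpha|<\gamma/2$, put
\[
\omega(x)=\exp\int_0^x\alpha(\eps y)\,dy,\qquad \|w\|_\omega=\|w/\omega\|_\infty .
\]
By \eqref{kb}, $N$ is a smooth map in $L^\infty$, and uniformly in $\eps$
\begin{equation}\label{lip}
\|(DN(u)-DN(\tilde u))w\|_\omega\le C\|u-\tilde u\|_\infty\|w\|_\omega .
\end{equation}

\medskip\noindent\textbf{The linearized equation.}
Freeze $\psi\equiv\Sigma=\Psi(X)$ and $u\equiv1/V$, where $V=V(\Sigma)$. Introduce
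\[
b=\frac{V^2}A=\frac\Sigma{\Theta_i}-1,\qquad \nu=\frac{1+\sqrt{1+4\mu/V}}2,\qquad\text{so that}\quad\mu=V\nu(\nu-1).
\]
Substituting $z=V(r+s)$ and using \eqref{lap}, we get
\begin{equation}\label{Khat}
\begin{split}
\widehat K(\mu)&:=\int_0^\infty e^{-\mu z}K(z,z/V)\,dz\\
&=AV\int_0^\infty e^{-(A+\mu V)s}\,\frac{e^{-V^2\nu s}}{V(2\nu-1)}\,ds=\frac1{(2\nu-1)(1+b\nu^2)} .
\end{split}
\end{equation}
The transform of $G(z,z/V)$ is $1/(2\nu-1)$, so that of $K_s(z,z/V)$ is $V^2\nu^2\widehat K$. The frozen linearization of \eqref{N} is
\[
\mathcal L_Xw(x)=\Sigma\int_0^\infty K_s(z,z/V)\Big[\int_{x-z}^xw+w(x)-w(x-z)\Big]dz .
\]
It is convolution with a measure on $[0,\infty)$. This measure has an atom $\Theta_iV^2$ at zero and a density bounded by $Cr^{-1/2}e^{-\gamma r}$. Its Laplace transform is
\begin{equation}\label{sym}
\mathcal H_X(\mu)=\Sigma V^2\,\frac{1+\mu}\mu\Big(\frac1{1+b}-\nu^2\widehat K\Big)
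=\Theta_iV(1+\mu)\,\frac{2b\nu^2-\nu+1}{\nu(2\nu-1)(1+b\nu^2)} .
\end{equation}
For $b>1/8$ the roots of the quadratic are $\nu=(1\pm i\sqrt{8b-1})/4b$. Hence any zero of $\mathcal H_X$ in $\operatorname{Re}\mu>-\gamma$ has real part
\[
\Omega(X)=\frac{V(1-6b)}{8b^2}.
\]
This changes sign at $\Theta_i/\Sigma=6/7$, in agreement with \cite{BLZ,M}.

We call $\alpha$ \emph{admissible} if $b>1/8$, $|\alpha|<\gamma/2$ and $\alpha>\Omega$ for all $X$. The function $\Omega$ is allowed to be positive on part of the period.

\begin{lemma}\label{l:inv}
Let $\alpha$ be admissible. If $\eps$ and $\delta=\|u-U_0(\eps\,\cdot)\|_\infty$ are small, then $DN(u)$ is invertible in the norm $\|\cdot\|_\omega$, with a bound independent of $\eps$ and $u$. The inverse preserves the class of functions vanishing for $x<0$. If $u$ and $\omega$ are continuous and $L$-periodic, it also preserves continuous $L$-periodic functions.
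\end{lemma}

\begin{proof}
Let $a_X$ be the measure of $\mathcal L_X$ multiplied by $e^{-\alpha(X)r}$. It depends continuously and periodically on $X$ in the convolution algebra $\R\delta_0\oplus L^1(0,\infty)$. By the Paley--Wiener theorem \cite[Chapter 2]{GLSt}, an element of this algebra is invertible if its atom is nonzero and its Laplace transform has no zeros in $\operatorname{Re}\mu\ge0$. So admissibility gives an inverse $a_X^{-1}$, also continuous and periodic in $X$.

Write $\mathrm{Op}(a)w(x)=(a_{\eps x}*w)(x)$, with convolution in $x$. As operators on $L^\infty$,
\[
\|\mathrm{Op}(a)\mathrm{Op}(a^{-1})-I\|\le\sup_X\int\|a^{-1}_{X-\eps r}-a^{-1}_X\|\,|a_X|(dr)\to0\quad(\eps\to0).
\]
The same holds with the factors reversed.

Let $X=\eps x$. The quantities $\psi(x-z)$, $\psi'(x-z)$, $\langle u\rangle_z$ and $u(x)-u(x-z)$ differ from their frozen values by at most $C(\delta+\eps+\eps z)$. Also
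\[
|\omega(x-r)/\omega(x)-e^{-\alpha(X)r}|\le C\eps r^2e^{\gamma r/2}.
\]
By \eqref{kb} it follows that $\omega^{-1}DN(u)\,\omega=\mathrm{Op}(a)+O(\delta+\eps)$. A Neumann series now gives the inverse. Each of its terms preserves the stated classes.
\end{proof}

\medskip\noindent\textbf{Approximate solutions.}
For $u(x)=U(\eps x)$ we have $F(u)(x)=F_\eps(U)(\eps x)$, where
\[
F_\eps(U)(X)=\int_0^\infty\Psi(X-\eps z)\,k\Big(z,\int_0^1U(X-\eps zs)\,ds\Big)dz .
\]
Let $I_j(p)=\int_0^\infty z^jk(z,p)\,dz$. For $U$ bounded in $C^2$, Taylor's formula gives
\begin{equation}\label{taylor}
F_\eps(U)=\Psi I_0(U)-\eps\Big[\Psi'I_1(U)+\tfrac12\Psi\,\frac d{dX}I_1(U)\Big]+O(\eps^2).
\end{equation}
The value and the derivative of \eqref{Khat} at $\mu=0$ give
\[
I_0(p)=\frac{Ap^2}{1+Ap^2},\qquad I_1(1/V)=\frac{2(1+2b)}{V(1+b)^2}.
\]
In particular $\Psi I_0(U_0)=\Theta_i$ and $\Psi I_0'(U_0)=2\Theta_iVb/(1+b)$. Using $\Psi=\Theta_i(1+b)$ and $V=\sqrt{Ab}$, the bracket in \eqref{taylor} at $U=U_0$ equals
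\[
\Theta_ib'I_1(U_0)\Big(\frac{1+b}{1+2b}-\frac{1+b}{4b}\Big)=\frac{\Theta_i(2b-1)b'}{2Vb(1+b)} .
\]
The terms of order $\eps$ therefore cancel for $U=U_0+\eps U_1$, where
\begin{equation}\label{U1}
U_1=\frac{(2b-1)\,b'}{4Ab^3}.
\end{equation}

For analytic $\Psi$ the error can be made exponentially small. We adapt the iteration on shrinking strips used by Neishtadt \cite{Ne} to prove delayed loss of stability for ordinary differential equations. Such delays in reaction-diffusion equations are studied in \cite{KV}.

\begin{lemma}\label{l:app}
Let $\Lambda<1$. For small $\eps$ there is a continuous $2\pi$-periodic function $U^*=U_0+\eps U_1+O(\eps^2)$ whose residual $\varrho=\|N(U^*(\eps\,\cdot))-\Theta_i\|_\infty$ is $O(\eps^2)$. If $\Psi$ is analytic, one can achieve $\varrho\le Ce^{-\kappa/\eps}$. Here $\kappa>0$ is uniform for $\Theta_i$ in compact subsets of $(0,\Sigma_{min})$.
\end{lemma}

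\begin{proof}
In the first case take $U^*=U_0+\eps U_1$. Since $U_0\in C^2$ and $U_1\in C^1$, we have
\[
F_\eps(U^*)=F_\eps(U_0)+\eps\Psi I_0'(U_0)U_1+O(\eps^2)=\Theta_i+O(\eps^2).
\]
Also $\partial_XF_\eps(U^*)=(\Psi I_0(U_0))'+O(\eps)=O(\eps)$. As $\partial_x=\eps\partial_X$, the claim follows.

Let $\Psi$ be analytic. Choose $\rho>0$ so that $\Psi$ and $U_0$ extend holomorphically to $|\operatorname{Im}X|\le2\rho$, with values close to their real ranges. Let $\mathcal R(U)=F_\eps(U)-\Psi I_0(U)$. Consider holomorphic $U,\tilde U$ with values in a fixed compact convex subset of $\{\operatorname{Re}p>0\}$. The shifts in $F_\eps$ are real, so \eqref{kb} gives, in the supremum norm on any narrower strip,
\begin{equation}\label{R}
\begin{gathered}
\|\mathcal R(U)\|\le C\eps(1+\|U'\|),\\
\|\mathcal R(U)-\mathcal R(\tilde U)\|\le C\eps\big(\|U'-\tilde U'\|+(1+\|U'\|+\|\tilde U'\|)\|U-\tilde U\|\big).
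\end{gathered}
\end{equation}
Starting from $U^{(0)}=U_0$, define
\[
U^{(j+1)}=I_0^{-1}\Big(\frac{\Theta_i-\mathcal R(U^{(j)})}\Psi\Big),\qquad I_0^{-1}(y)=\sqrt{\frac y{A(1-y)}} .
\]
These functions are periodic and real on the real axis. For $\Gamma\ge1$, let $S_j$ be the strip $|\operatorname{Im}X|<\rho-j\Gamma\eps$, and let $d_j=\sup_{S_j}|U^{(j+1)}-U^{(j)}|$. Then $d_0\le C_1\eps$.

Suppose that $d_i\le C_1\eps2^{-i}$ for $i\le j$. By Cauchy's estimate, the derivative of $U^{(i+1)}-U^{(i)}$ is at most $d_i/\Gamma\eps$ on $S_{i+1}$. So on $S_{j+1}$ the iterates up to $U^{(j+1)}$ are within $2C_1\eps$ of $U_0$, and their derivatives are within $2C_1$ of $U_0'$. By \eqref{R}, the next iterate is defined there and
\[
d_{j+1}\le C_2(\Gamma^{-1}+\eps)\,d_j ,
\]
with $C_2$ independent of $j$, $\Gamma$ and $\eps$. Taking $\Gamma\ge4C_2$ and $\eps$ small closes the induction.

Let $n=\lfloor\rho/(2\Gamma\eps)\rfloor$ and $U^*=U^{(n)}$. On $|\operatorname{Im}X|<\rho/2$,
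\[
F_\eps(U^*)-\Theta_i=\Psi\big(I_0(U^{(n)})-I_0(U^{(n+1)})\big)=O(2^{-n}).
\]
Cauchy's estimate gives the same bound for the derivative on the real axis, so $\varrho\le Ce^{-\kappa/\eps}$. It also gives $U^*-U_0=O(\eps)$ in $C^2(\R)$. Then \eqref{taylor} yields $U^*=U_0+\eps U_1+O(\eps^2)$. All constants are locally uniform in $\Theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vel}]
We first choose an admissible $\alpha$ with mean zero. Under (H1) we have $\Omega<0$, and we take $\alpha=0$.

Now let $\Psi$ be analytic and nonconstant. Fix $A$, and choose $J$, $\gamma$ and $\kappa$ valid for all $\Lambda\in[6/7,7/8]$. In this range $b\ge1/7$. At $\Lambda=6/7$ we have $\Omega\le0$, with equality only where $\Psi=\Sigma_{min}$. Take
\[
\alpha=\alpha_0(\bar\psi-\Psi),\qquad \alpha_0>0 .
\]
Where $\Psi<\bar\psi$ we have $\alpha>0\ge\Omega$. Where $\Psi\ge\bar\psi$, the function $\Omega$ has a negative upper bound. So for small $\alpha_0$ the function $\alpha$ is admissible and $4\pi\|\alpha\|_\infty<\kappa$. By continuity, the same $\alpha$ is admissible for $\Lambda$ in an interval $[6/7,\Lambda_\Psi)$ with $6/7<\Lambda_\Psi\le7/8$. This defines $\Lambda_\Psi$.

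In both cases $\omega$ is $L$-periodic, and $Q=\max\omega/\min\omega\le e^{2\pi\|\alpha\|_\infty/\eps}$. Let $u^*=U^*(\eps\,\cdot)$. By Lemma \ref{l:inv}, $DN(u^*)^{-1}$ has norm at most $CQ$ on continuous $L$-periodic functions with the supremum norm. By \eqref{lip} with $\omega=1$, the map
\[
w\mapsto w-DN(u^*)^{-1}\big(N(u^*+w)-\Theta_i\big)
\]
is a contraction of the ball of radius $2CQ\varrho$, provided $Q^2\varrho$ is small. Under (H1), $Q=1$ and $\varrho=O(\eps^2)$. Under (H2), $Q^2\varrho$ is exponentially small. We obtain a periodic solution of \eqref{F} with
\[
u(x)=U_0(\eps x)+\eps U_1(\eps x)+O(\eps^2).
\]
Hence $1/u=V+\eps(1-2b)b'/4b^2+O(\eps^2)$, which is \eqref{law}. Finally, $1/c$ is the mean of $u$, and $U_1$ is the derivative of a periodic function by \eqref{U1}. This gives \eqref{mean}.
\end{proof}

\section{Nonlinear stability of fronts}\label{s:stab}

In this section $(\Theta,\Phi)$ is the front of Theorem \ref{t:vel}, and $T$ is its ignition time. We compare an initial state with that phase of the front which has the same interface position. By translating $x$ and $t$, we may assume that this position is $x=0$ and that $T(0)=0$. Thus the data are
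\begin{equation}\label{data}
\tilde\Theta(\cdot,0)=\Theta(\cdot,0)+\vartheta,\qquad \tilde\Phi(\cdot,0)=\Phi(\cdot,0)+\varphi\ge0,\qquad \vartheta(0)=0,
\end{equation}
with $\vartheta\in W^{2,\infty}(\R)$. For a given $\beta>0$ we measure the perturbation by
\[
\eta=\big\|(1+e^{\beta x})(|\vartheta|+|\vartheta'|+|\vartheta''|+|\varphi|)\big\|_\infty .
\]

\begin{theorem}\label{t:stab}
Assume (H1) or (H2), and let $\beta>0$. There is $\sigma>0$ such that, for each small $\eps$, we have $\sigma<c$ and the following holds with some $\eta_0,C>0$ depending on $\eps$. If $\eta\le\eta_0$, problem \eqref{model}, \eqref{data} has a unique global solution that is bounded on finite time intervals. Its interface is a curve $t=\tilde T(x)$ with
\[
|\tilde T'(x)-T'(x)|\le C\eta e^{-\sigma x}\quad\text{for almost every }x>0 .
\]
Moreover, there is $t_\infty$ with $|t_\infty|\le C\eta$ such that, for $t\ge0$,
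\begin{equation}\label{conv}
|\tilde\Theta(x,t)-\Theta(x,t-t_\infty)|+|\tilde\Phi(x,t)-\Phi(x,t-t_\infty)|\le C\eta\,e^{-\sigma\xi}e^{-\sigma(c-\sigma)t}.
\end{equation}
\end{theorem}

\begin{proof}
We may decrease $\beta$, so assume that $16\beta\max J\le1$. Let $\alpha$ be as in the proof of Theorem \ref{t:vel}. Choose $\sigma\in(0,\beta/2)$ so that $\alpha-\sigma$ is admissible. Then $\sigma<1/\max J\le c$.

Let $\mathcal Y$ be the space of functions $w$ vanishing for $x<0$, with norm $\|e^{\sigma x}w\|_\infty$. For fixed $\eps$ the weight associated with $\alpha-\sigma$ is comparable to $e^{-\sigma x}$. So by Lemma \ref{l:inv}, $DN(u)$ is invertible on $\mathcal Y$.

\emph{Reduction to the interface.} For small $w\in\mathcal Y$ put $\tilde T(x)=T(x)+\int_0^xw$ and $\tilde T_+=\max(\tilde T,0)$. If the fuel burns exactly for $t\ge\tilde T(x)$, the temperature with data \eqref{data} is
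\begin{equation}\label{pert}
\tilde\Theta=\int_\R\psi(y)K(x-y,t-\tilde T(y))\,dy+v+\int_\R\varphi(y)K(x-y,t-\tilde T_+(y))\,dy .
\end{equation}
Here $v$ solves the heat equation with initial value $\vartheta$. Since $\vartheta(0)=0$, the condition $\tilde\Theta(x,\tilde T(x))=\Theta_i$ holds at $x=0$. Applying $1+\partial_x$, we see that it holds for all $x\ge0$ if and only if
\begin{equation}\label{weq}
N(u+w)-N(u)+h(w)=0 .
\end{equation}
Here $h(w)=0$ for $x<0$, while for $x>0$
\[
h(w)=\big[v+v_x+\tilde T'(x)v_t\big]_{t=\tilde T(x)}+\int_0^\infty\varphi(x-z)\big[K+K_z+\tilde T'(x)K_s\big](z,s)\,dz ,
\]
with $s=\tilde T(x)-\tilde T_+(x-z)$.

\emph{Estimate of the forcing.} We claim that
\begin{equation}\label{h}
|h(w)|\le C\eta e^{-\beta x/2},\qquad |h(w)-h(\tilde w)|\le C\eta e^{-\beta x/2}\|w-\tilde w\|_\infty .
\end{equation}
The ratios $\tilde T(x)/x$ and $s/\min(x,z)$ lie in $J$. Replacing $w$ by $\tilde w$ changes $\tilde T(x)$ and $s$ by a relative amount at most $C\|w-\tilde w\|_\infty$. It is therefore enough to bound each term of $h$, together with its derivative $t\partial_t$ or $s\partial_s$.

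We have $|t\partial_tG(z,t)|\le CG(z,2t)$. Hence $v$, $v_x$, $v_t=v_{xx}$ and their derivatives $t\partial_t$ are bounded by $C\eta e^{-\beta x+2\beta^2t}$. At $t=\tilde T(x)$ this is at most $C\eta e^{-\beta x/2}$.

Next, $K\le C\sqrt s\,e^{-z^2/4s}$, $|K_z|\le Ce^{-z^2/4s}$ and $K_s=A(G-K)$. Since $s\le z\max J$, both $s$ and $z$ are at most $Cz^2/s$. So $K$, $K_z$, $K_s$ and their derivatives $s\partial_s$ are bounded by $CG(z,2s)$. By the choice of $\beta$,
\[
|\varphi(x-z)|\,G(z,2s)\le C\eta e^{-\beta x}G(z,4s).
\]
The integral of $G(z,4s)$ over $z>0$ is bounded uniformly in $x$, because $s$ is comparable to $\min(x,z)$. This proves \eqref{h}.

By \eqref{lip} and \eqref{h}, for small $\eta$ the map
\[
w\mapsto w-DN(u)^{-1}\big(N(u+w)-N(u)+h(w)\big)
\]
is a contraction of a ball of radius $C\eta$ in $\mathcal Y$. Its fixed point solves \eqref{weq}.

\emph{Verification and uniqueness.} Since $K_z<0$ for $z,s>0$, formula \eqref{pert} shows that $\tilde\Theta_x$ has a negative upper bound on the interface when $\eta$ is small. The function $\Theta(\cdot,0)-\Theta_i$ has a single zero, which is simple, and it has nonzero limits at $\pm\infty$. So for small $\eta$ the function $\tilde\Theta(x,0)-\Theta_i$ has the sign of $-x$. By the maximum principle, $\tilde\Theta>\Theta_i$ behind the curve $t=\tilde T(x)$ and $\tilde\Theta<\Theta_i$ ahead of it. Thus we have solved \eqref{model}.

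On a finite time interval, $\tilde\Theta$ stays away from $\Theta_i$ for large $|x|$. With the bound on $\tilde\Theta_x$, this gives $|\{x:|\tilde\Theta-\Theta_i|\le d\}|\le Cd$ for small $d$. Take another solution with the same data, and let $d(t)$ be the supremum of the difference of the temperatures up to time $t$. This function is continuous, and $d(0)=0$. While $d(t)$ is small, the two reaction rates differ by at most $Cd(t)$ in $L^1(\R)$. Hence
\[
d(t)\le C\int_0^t(t-s)^{-1/2}d(s)\,ds,
\]
and $d\equiv0$ by Gronwall's inequality.

\emph{Convergence.} Let $t_\infty=\int_0^\infty w$. Then $|\tilde T-T-t_\infty|\le C\eta\min(1,e^{-\sigma x})$, which gives \eqref{conv} for the fuel.

Extend the perturbed rate $\tilde W$ by $W$ for $t<0$, and let $\Delta=\tilde W-W(\cdot,\cdot-t_\infty)$. At time $t$ the two interfaces are at most $C\eta\min(1,e^{-\sigma ct})$ apart, and $\Delta$ is bounded between them. Behind both,
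\[
|\Delta|\le C\eta\min(1,e^{-\sigma x})e^{-A(t-T(x))}+A|\varphi|\mathbf 1_{\{t>0\}} .
\]
Thus $\int e^{\sigma x}|\Delta|\,dx\le C\eta\min(1,e^{\sigma ct})$. Since $e^{\sigma z}G(z,s)\le e^{\sigma^2s}s^{-1/2}$ and $\sigma<c$, we obtain $|G*\Delta|\le C\eta e^{-\sigma x+\sigma^2t}$. The same bound holds for $v$. The difference of the temperatures is $G*\Delta+v$, so \eqref{conv} follows.
\end{proof}

Under (H2) with $\Lambda>6/7$, the front crosses in each period a region of length of order $1/\eps$ where the frozen front is unstable. It is nevertheless stable, because the growth there is outweighed by the decay elsewhere. This applies to the profile \eqref{cos}. We do not determine the optimal $\Lambda_\Psi$. Also, in this case $\eta_0$ may be exponentially small in $1/\eps$, so the effect may be hard to observe in a computation.

\section{Diffusion controlled regime}\label{s:slow}

We now consider $\Sigma_{min}<\Theta_i<\bar\psi$, which for \eqref{cos} means $1<\lambda<2$. The frozen front does not exist in the lean layers, but a periodic front exists by Theorem \ref{t:ex}. We measure the deficit of fuel by
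\[
D=\frac1{ML^2}\sup_{0<x_1-x_0\le L}\int_{x_0}^{x_1}(x-x_0)(\Theta_i-\psi(x))\,dx .
\]
For $\psi=\Psi(\eps\,\cdot)$ this number does not depend on $\eps$, and it is positive when $\Sigma_{min}<\Theta_i$.

\begin{theorem}\label{t:slow}
If $D>0$, every periodic front satisfies $cL\le(\sqrt{1+D}-1)^{-1}$. In particular, in a slowly varying medium with $\Sigma_{min}<\Theta_i<\bar\psi$, all periodic fronts satisfy
\begin{equation}\label{order}
\frac12\Big(1-\frac{\Theta_i}{\bar\psi}\Big)^2-O(\eps^2)\le\frac c\eps\le\frac1{2\pi(\sqrt{1+D}-1)} .
\end{equation}
\end{theorem}

\begin{proof}
We integrate the temperature in time, as in the Baiocchi--Duvaut transformation for the Stefan problem. Let $Z=\int_{-\infty}^t\Theta\,ds$, and let $B=\psi-\Phi$ be the amount of fuel burned. Then
\[
Z=G*B,\qquad Z_{xx}=\Theta-B,
\]
and $Z$ decays exponentially as $x\to+\infty$.

Fix $x_0<x_1\le x_0+L$, and let $t_1$ be the first time at which $\Theta(x_1,t)=\Theta_i$. By Theorem \ref{t:ex}, at that time $\Theta\ge\Theta_i$ for $x\le x_1$, and $B=0$ for $x>x_1$. Hence
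\[
Z(x_0,t_1)=\int_{x_0}^\infty(x-x_0)(\Theta-B)\,dx\ge\int_{x_0}^{x_1}(x-x_0)(\Theta_i-\psi)\,dx .
\]
By periodicity, $q(t)<x_1+nL$ for $t<t_1+nP$ and every $n\in\mathbb Z$. So $B$ vanishes for $x>x_1+L+c(t-t_1)$, and \eqref{half} gives
\[
Z(x_0,t_1)\le M(c^{-2}+2L/c).
\]
Therefore $D\le(cL)^{-2}+2(cL)^{-1}$, which is the first claim. With $L=2\pi/\eps$ it gives the upper bound in \eqref{order}. The lower bound follows from \eqref{speed}, which implies $1-\Theta_i/\bar\psi\le c^2/A+\sqrt{2c/\eps}$.
\end{proof}

Thus the time period is of order $\eps^{-2}$ in this regime, as opposed to $\eps^{-1}$ in Theorem \ref{t:vel}. It is the time needed for heat to diffuse across one period of the medium. The same scaling is known for point sources \cite{GLS}.

Let us also note a consequence of $W\ge0$ for the initial value problem of \cite{M}, where $\Theta(x,0)$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. Comparison with the heat equation gives $\liminf_{t\to\infty}\Theta(x,t)\ge1/2$ for every $x$. If $\Theta_i<1/2$, every point therefore eventually ignites and burns out. The extinction reported in \cite{M} for $\Theta_i=0.3$ and $a>0.413$ cannot be permanent on the whole line. For this $\Theta_i$, Theorem \ref{t:ex} gives a periodic front for every $a<1/2$.

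We do not claim that the fronts of Theorem \ref{t:ex} are unique. Their stability outside (H1) and (H2) remains open, as does the order of their speed for $\Lambda_\Psi\le\Lambda\le1$.

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BV} J. M. Beck, V. A. Volpert, Nonlinear dynamics in a simple model of solid flame microstructure, Physica D 182 (2003), 86--102.

\bibitem{BH} H. Berestycki, F. Hamel, Front propagation in periodic excitable media, Comm. Pure Appl. Math. 55 (2002), 949--1032.

\bibitem{BNS} H. Berestycki, B. Nicolaenko, B. Scheurer, Traveling wave solutions to combustion models and their singular limits, SIAM J. Math. Anal. 16 (1985), 1207--1242.

\bibitem{BGKS} I. Brailovsky, P. V. Gordon, L. Kagan, G. Sivashinsky, Diffusive-thermal instabilities in premixed flames: stepwise ignition-temperature kinetics, Combust. Flame 162 (2015), 2077--2086.

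\bibitem{BFNS} C.-M. Brauner, P. C. Fife, G. Namah, C. Schmidt-Lain\'e, Propagation of a combustion front in a striated solid medium: a homogenization analysis, Quart. Appl. Math. 51 (1993), 467--493.

\bibitem{BLZ} C.-M. Brauner, L. Lorenzi, M. Zhang, Stability analysis and Hopf bifurcation at high Lewis number in a combustion model with free interface, arXiv:1901.01123.

\bibitem{CDRR} P. Constantin, K. Domelevo, J.-M. Roquejoffre, L. Ryzhik, Existence of pulsating waves in a model of flames in sprays, J. Eur. Math. Soc. 8 (2006), 555--584.

\bibitem{FR} M. Frankel, V. Roytburd, Frequency locking for combustion synthesis in periodic medium, arXiv:nlin/0312063.

\bibitem{GLSS} A. Ghazaryan, Y. Latushkin, S. Schecter, A. J. de Souza, Stability of gasless combustion fronts in one-dimensional solids, Arch. Ration. Mech. Anal. 198 (2010), 981--1030.

\bibitem{GLS} S. Goroshin, J. H. S. Lee, Yu. Shoshin, Effect of the discrete nature of heat sources on flame propagation in particulate suspensions, Proc. Combust. Inst. 27 (1998), 743--749.

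\bibitem{GLSt} G. Gripenberg, S.-O. Londen, O. Staffans, Volterra Integral and Functional Equations, Cambridge University Press, 1990.

\bibitem{KV} T. J. Kaper, T. Vo, Delayed loss of stability due to the slow passage through Hopf bifurcations in reaction-diffusion equations, Chaos 28 (2018), 091103.

\bibitem{MS} B. J. Matkowsky, G. I. Sivashinsky, Propagation of a pulsating reaction front in solid fuel combustion, SIAM J. Appl. Math. 35 (1978), 465--478.

\bibitem{M} A. Matson, L. Kagan, C.-M. Brauner, G. Sivashinsky, P. V. Gordon, On dynamics of gasless combustion in slowly varying periodic media: periodic fronts, their stability and propagation-extinction-diffusion-reignition pattern, arXiv:2403.03144.

\bibitem{MW} R. Monneau, G. S. Weiss, Pulsating traveling waves in the singular limit of a reaction-diffusion system in solid combustion, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1207--1222.

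\bibitem{Ne} A. I. Neishtadt, Persistence of stability loss for dynamical bifurcations I, Differential Equations 23 (1987), 1385--1391.

\end{thebibliography}
\end{document}
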